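\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\renewcommand{\SS}{\mathbb S}
\newcommand{\maB}{\mathcal B}
\newcommand{\maC}{\mathcal C}
\newcommand{\maE}{\mathcal E}
\newcommand{\maF}{\mathcal F}
\newcommand{\maP}{\mathcal P}
\newcommand{\maS}{\mathcal S}
\newcommand{\oX}{\overline{X}}
\newcommand{\oXY}{\overline{X/Y}}
\newcommand{\XGV}{X_{\mathrm{GV}}}
\DeclareMathOperator{\Spec}{Spec}
\let\setminus\smallsetminus

\begin{document}

\title[The Georgescu and Vasy spaces]{A short proof that the Georgescu and Vasy spaces of the $N$-body problem coincide}
\author{Claude}
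\date{Autonomous unpublished manuscript}

\begin{abstract}
Ammann, Mougel, and Nistor proved that Georgescu's $C^*$-algebraic compactification of the $N$-body configuration space agrees with Vasy's compactification by blow-ups. They deduced this from a general theorem identifying the iterated blow-up of a manifold with corners along a clean semilattice with the graph blow-up. We give a short, self-contained proof of both results in their full generality. The blow-up along a submanifold $\{u=0\}$ is the closure of the graph of $u/|u|$, and blowing up a smaller submanifold first only divides $u$ by a positive function. Hence an iterated blow-up is the closure of the joint graph of the original direction maps. In the $N$-body case, these maps are the projections onto the quotients by the collision planes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
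A generalized $N$-body Hamiltonian is an operator
\[
   H \ =\ -\Delta+\sum_{Y\in\maF} v_Y\circ\pi_Y
\]
on a finite-dimensional euclidean space $X$. Here $\maF$ is a finite set of linear subspaces of $X$, the collision planes, and $\pi_Y:X\to X/Y$ is the projection. We assume that $\maF$ is stable under intersection and contains $\{0\}$. Even when $v_Y$ is smooth on the radial compactification $\oXY$, the function $v_Y\circ\pi_Y$ need not extend continuously to $\oX$. The analysis of $H$ at infinity therefore calls for a finer compactification of $X$.

\subsection{The compactifications and their comparison}
Georgescu's compactification, in the form of \cite{GN}, is the spectrum of the $C^*$-algebra $\maE_\maF(X)$ of bounded functions on $X$ generated by all $f\circ\pi_Y$, with $Y\in\maF$ and $f\in\maC(\oXY)$. Vasy's compactification \cite{Vasy} is the manifold with corners $[\oX:\SS_\maF]$ obtained by blowing up the spheres at infinity $\SS_Y$, $Y\in\maF$, the smaller ones first. Between the two lies the closure $\XGV$ of the image of
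\[
   \delta_\maF:=(\pi_Y)_{Y\in\maF}\ :\ X\to\prod_{Y\in\maF}\oXY ,
\]
which was identified with Georgescu's space in \cite{MNP}.

The main results of Ammann, Mougel, and Nistor \cite{AMN} are the following.
\begin{enumerate}
\item[(A)] For an admissibly ordered, finite, clean semilattice $\maS$ in a manifold with corners $M$, the iterated blow-up $[M:\maS]$ is diffeomorphic to the graph blow-up $\{M:\maS\}\subset\prod_{P\in\maS}[M:P]$. This is \cite[Theorem~4.19]{AMN}.
\item[(B)] The identity of $X$ extends to a diffeomorphism $[\oX:\SS_\maF]\simeq\XGV$ and to a homeomorphism $[\oX:\SS_\maF]\simeq\Spec(\maE_\maF(X))$. This is \cite[Proposition~5.10 and Theorem~5.11]{AMN}.
\end{enumerate}
We prove them as Theorems~\ref{thm.A} and~\ref{thm.B}, together with the fact that the iterated blow-ups are defined.

\subsection{Earlier work and the idea of the proof}
The proof of (A) in \cite{AMN} rests on two factorization lemmas. The main one embeds the double blow-up along $Q\subset P$ into $[M:P]\times[M:Q]$, using an explicit model for the blow-up of a sphere orthant along a subsphere. Statement (B) then requires a separate study of $[\oX:\SS_Y]\to\oXY$. Li's earlier proof of the algebraic counterpart of (A) also passes through an embedding of a double blow-up \cite{Li}. Kottke \cite{Kottke} extends $\pi_Y$ to Vasy's space by commuting blow-ups. For manifolds without corners, Gootjes-Dreesbach \cite{GD} constructs explicit charts on more general, weighted graph blow-ups.

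Our argument computes no double blow-up and commutes no blow-ups. If $P$ is cut out by a vector-valued map $u$, we record only the direction $\hat u=u/|u|$. This suffices to embed $[M:P]$ in the product of $M$ with a sphere (Lemma~\ref{lem.graph}). Unlike the radius $|u|$, the direction is unchanged when $P$ is lifted to an earlier blow-up (Lemma~\ref{lem.lift}). An iterated blow-up is therefore embedded by composing one-step embeddings (Theorem~\ref{thm.directions}). Both (A) and (B) are read off from this embedding, independently of each other.

The ingredients are classical. The description of one real oriented blow-up through the graph of a direction map is used, for example, in \cite{HPV}. Closures in products of projective spaces or of spheres appear in the work of De Concini and Procesi \cite{DP} and of Gaiffi \cite{Gaiffi}. Lemma~\ref{lem.lift} is the smooth form of the familiar factorization of a pulled-back ideal into the ideals of the exceptional divisor and of the strict transform, which Li also uses. What is proposed here is to carry the direction maps, rather than the spaces $[M:P]$, through the induction.

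\subsection{Contents of the paper}
Section~\ref{sec.corners} contains definitions and two elementary facts about charts. Section~\ref{sec.blowup} proves the two lemmas on a single blow-up. We prove (A) in Section~\ref{sec.iterated} and (B) in Section~\ref{sec.GV}, and we treat group actions in Section~\ref{sec.appl}. Beyond the definitions, we use only calculus, elementary topology, and the theorems of Stone--Weierstrass and Gelfand.

\section{Manifolds with corners and defining maps}\label{sec.corners}

Our terminology is that of \cite{AMN, Melrose}, apart from Definition~\ref{def.defining}.

\subsection{Charts and p-submanifolds}
A \emph{manifold with corners} $M$ is a paracompact Hausdorff space with a smooth atlas modeled on the spaces $\RR^n_k:=[0,\infty)^k\times\RR^{n-k}$. A map is \emph{smooth} if, in charts, it extends smoothly to an open subset of $\RR^n$. Connected components may have different dimensions. In a chart centered at a point, the first $k$ coordinates are the \emph{boundary coordinates}. Near that point they are unique up to their order and positive smooth factors.

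A subset $P\subset M$ is a \emph{p-submanifold} if each of its points has an \emph{adapted chart}, that is, a chart $(y,z)$ in which $P=\{y=0\}$. The tuples $y$ and $z$ take values in \emph{orthants}, by which we mean products of copies of $\RR$ and $[0,\infty)$.

For a euclidean space or an orthant $K$, let $\SS_K$ be the set of its unit vectors $\omega$. Near a point where $\omega_j\neq0$, the other components of $\omega$ form a chart of $\SS_K$. Thus, setting some components of $\omega$ equal to zero gives a p-submanifold of $\SS_K$, and these components are the $y$-part of adapted charts.

\begin{definition}\label{def.defining}
Let $P\subset M$ be a closed p-submanifold and $V$ a euclidean space. A smooth map $u:M\to V$ \emph{defines} $P$ if
\[
   u^{-1}(0)=P \quad\text{and}\quad \ker d_xu=T_xP\ \text{ for all }x\in P .
\]
Its \emph{direction} is the map $\hat u:=u/|u|:M\setminus P\to\SS_V$.
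\end{definition}

By Hadamard's lemma, $u$ defines $P$ if and only if $u\neq0$ outside $P$ and, in an adapted chart near each point of $P$,
\begin{equation}\label{eq.hadamard}
   u=A(y,z)\,y\qquad\text{with $A$ a smooth family of injective linear maps.}
\end{equation}
Defining maps exist near every point of $M$: take $u=y$ near a point of $P$, and $u=1$ near any other point.

Two p-submanifolds $P,R$ intersect \emph{cleanly} if $P\cap R$ is a p-submanifold and $T_x(P\cap R)=T_xP\cap T_xR$ at each of its points. If $u,w$ define $P,R$, and $P\cap R$ is a p-submanifold, then Definition~\ref{def.defining} gives at once
\begin{equation}\label{eq.clean}
   \text{$P$ and $R$ intersect cleanly}\iff\text{$(u,w)$ defines $P\cap R$.}
\end{equation}

\subsection{Nested pairs and embeddings}
The next two lemmas are standard (compare \cite{AMN, Kottke}). We include the proofs.

\begin{lemma}\label{lem.pair}
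Let $C\subset P$ be p-submanifolds of $M$. Each $q\in C$ has a chart $(y_1,y_2,z)$ in which $C=\{y_1=0,\ y_2=0\}$ and $P=\{y_1=0\}$.
\end{lemma}

\begin{proof}
Choose charts $x$ and $p$ centered at $q$, with $C=\{x_j=0,\ j\in J\}$ and $P=\{p_i=0,\ i\in I\}$. We may assume that they have the same boundary coordinates $x_i=p_i$, $i\le k$. Put $J_0:=\{j\in J\mid j\le k\}$. The functions $p_i$, $i\in I\cup J_0$, vanish on $C$. Their differentials at $q$ are therefore independent elements of the span of the $dx_j$, $j\in J$. Complete them to a basis of this span using some of the $dx_j$, $j\in J\setminus J_0$, and let $y$ be the resulting tuple of functions. Let $z:=(x_j)_{j\notin J}$.

The differentials of $(y,z)$ form a basis, and $(y,z)$ includes all boundary coordinates. By the inverse function theorem, it is a chart near $q$. Hadamard's lemma gives $y=A\,(x_j)_{j\in J}$ with $A$ invertible near $q$, so $C=\{y=0\}$. Finally, take $y_1:=(p_i)_{i\in I}$.
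\end{proof}

A \emph{closed embedding} is a proper, injective immersion. This class of maps is stable under products and compositions. A subset of $M$ is a \emph{weak submanifold} if, in a chart near each of its points, some local diffeomorphism of the ambient $\RR^n$ carries it onto an open subset of $\RR^m_\ell\times\{0\}$. These diffeomorphisms provide its smooth structure.

\begin{lemma}\label{lem.embedding}
The image of a closed embedding $f:N\to M$ is a closed weak submanifold, and $f$ is a diffeomorphism onto it. If a smooth map $g$ into $M$ takes its values in $f(N)$, then $f^{-1}\circ g$ is smooth.
\end{lemma}

\begin{proof}
Being proper and injective, $f$ is a homeomorphism onto a closed subset, so the remaining assertions are local on $N$. In charts, extend $f$ to an open subset of $\RR^m$. The immersion theorem gives a local diffeomorphism $\psi$ of $\RR^n$ with $\psi(f(x))=(x,0)$. Then $\psi$ straightens $f(N)$, and $f^{-1}$ is the restriction of the first $m$ components of $\psi$.
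\end{proof}

\section{The blow-up along one submanifold}\label{sec.blowup}

This section contains the only two computations on blow-ups that we need.

\subsection{Definition of the blow-up}
Let $C\subset M$ be a closed p-submanifold. The \emph{blow-up} $[M:C]$ is obtained by replacing $C$ with its inward-pointing normal directions \cite{Melrose}. Its smooth structure over an adapted chart $(y,z)\in K\times K'$ is, by definition, given by polar coordinates:
\[
   (r,\omega,z)\in[0,\infty)\times\SS_K\times K',\qquad \beta(r,\omega,z)=(r\omega,z).
\]
Here $\beta:[M:C]\to M$ is the \emph{blow-down map}. It is proper, since $\SS_K$ is compact, and it identifies a dense open subset of $[M:C]$ with $M\setminus C$. The construction commutes with restriction to open subsets of $M$. We allow $C=\emptyset$. We also allow components of $C$ of codimension zero, which are simply deleted.

The \emph{lift} $P'$ of a closed set $P\subset M$ is the closure of $P\setminus C$ in $[M:C]$.

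\subsection{The blow-up as the closure of a graph}

\begin{lemma}\label{lem.graph}
If $v:M\to V$ defines $C$, then $\hat v$ extends smoothly to $[M:C]$, and
\[
   \iota:=(\beta,\hat v)\ :\ [M:C]\to M\times\SS_V
\]
is a closed embedding. Its image is the closure of the graph of $\hat v|_{M\setminus C}$.
\end{lemma}

\begin{proof}
Over $M\setminus C$, the map $\iota$ is smooth and has the first projection as a left inverse. Near a point of $C$, write $v=Ay$ as in \eqref{eq.hadamard}. Then
\[
   \hat v=\frac{A\omega}{|A\omega|}
\]
is smooth up to $r=0$. Let $L:=(A^TA)^{-1}A^T$, a smooth left inverse of $A$. From the value $(y,z,\theta)=\iota(r,\omega,z)$ we recover
\[
   \omega=\frac{L\theta}{|L\theta|},\qquad r=\langle y,\omega\rangle .
\]
These formulas are smooth on the open set $\{L\theta\neq0\}$, which contains the image. So $\iota$ has a smooth left inverse locally over $M$, and is therefore an injective immersion. It is proper because $\beta$ is. Its image is thus closed, and contains the graph as a dense subset.
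\end{proof}

\subsection{Lifting defining maps}

\begin{lemma}\label{lem.lift}
Let $P\subset M$ be a closed p-submanifold that contains $C$ or is disjoint from $C$. Then $P'$ is a closed p-submanifold of $[M:C]$. If $v$ defines $C$ and $u$ defines $P$, then the map
\[
   u':=\begin{cases} u/|v| &\text{if } C\subset P,\\ u&\text{otherwise,}\end{cases}
\]
extends smoothly from $M\setminus C$ to $[M:C]$, and the extension defines $P'$. In both cases, $u'$ and $u$ have the same direction on $M\setminus(C\cup P)$.
\end{lemma}

\begin{proof}
The last assertion is obvious. The others are clear over $M\setminus C$, and also when $P\cap C=\emptyset$. So let $C\subset P$, and use the chart of Lemma~\ref{lem.pair} near a point of $C$, with $y=(y_1,y_2)$ and $\omega=(\omega_1,\omega_2)$. We have $P\setminus C=\{r>0,\ \omega_1=0\}$. Hence $P'=\{\omega_1=0\}$, which is a p-submanifold. Write $v=Ay$ and $u=By_1$ as in \eqref{eq.hadamard}. The factor $r$ cancels in
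\[
   u'=\frac{B\,r\omega_1}{|A\,r\omega|}=\frac{B}{|A\omega|}\,\omega_1 .
\]
As $B/|A\omega|$ is smooth and injective, $u'$ defines $P'$ by \eqref{eq.hadamard}.
\end{proof}

\section{Iterated blow-ups and graph blow-ups}\label{sec.iterated}

We first embed an iterated blow-up by its direction maps. We then check that this applies to clean semilattices, and deduce (A).

\subsection{The embedding by directions}

\begin{definition}
A tuple $\maP=(P_1,\dots,P_k)$ of closed p-submanifolds of $M$ is \emph{ascending} if $k=0$, or if each $P_j$ contains or is disjoint from $P_1$ and the tuple $\maP':=(P_2',\dots,P_k')$ is ascending in $[M:P_1]$. The \emph{iterated blow-up} $[M:\maP]$ is $M$ in the first case and $[[M:P_1]:\maP']$ in the second.
\end{definition}

The lifts are closed p-submanifolds by Lemma~\ref{lem.lift}. Empty and repeated entries are allowed. Both the condition and the construction are preserved by restriction to open subsets of $M$. The composite blow-down map $\beta:[M:\maP]\to M$ is proper. By induction,
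\[
   M^\circ:=M\setminus(P_1\cup\dots\cup P_k)
\]
is a dense open subset of $[M:\maP]$.

\begin{theorem}\label{thm.directions}
Let $\maP$ be ascending, and let $u_j:M\to V_j$ define $P_j$. Then the directions $\hat u_j$ extend smoothly from $M^\circ$ to $[M:\maP]$, and
\[
   (\beta,\hat u_1,\dots,\hat u_k)\ :\ [M:\maP]\to M\times\SS_{V_1}\times\dots\times\SS_{V_k}
\]
is a closed embedding.
\end{theorem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. By Lemma~\ref{lem.lift}, the lifts $P_2',\dots,P_k'$ are defined by maps $u_2',\dots,u_k'$ whose directions on $M^\circ$ are $\hat u_2,\dots,\hat u_k$. The induction hypothesis, applied in $[M:P_1]$, gives a closed embedding
\[
   [M:\maP]\to[M:P_1]\times\SS_{V_2}\times\dots\times\SS_{V_k}.
\]
Compose it with the closed embedding $[M:P_1]\to M\times\SS_{V_1}$ of Lemma~\ref{lem.graph} in the first factor. On $M^\circ$, the result is $x\mapsto(x,\hat u_1(x),\dots,\hat u_k(x))$.
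\end{proof}

\subsection{Clean semilattices and admissible orders}
A \emph{clean semilattice} is a finite set $\maS\ni\emptyset$ of closed p-submanifolds that is stable under intersection and whose members intersect cleanly in pairs. (By induction, any number of them then intersect cleanly.) The next proposition is known \cite{ACN, AMN}, and defining maps give a quick proof.

\begin{proposition}\label{prop.clean}
Let $C$ be a minimal nonempty member of a clean semilattice $\maS$. Then each member of $\maS$ contains or is disjoint from $C$. The lifts form a clean semilattice $\maS'$ in $[M:C]$, and $P'\cap R'=(P\cap R)'$ for all $P,R\in\maS$.
\end{proposition}

\begin{proof}
By minimality, $P\cap C$ is $C$ or $\emptyset$, so Lemma~\ref{lem.lift} applies to every $P\in\maS$. If $P$ or $R$ is disjoint from $C$, then $P'\cap R'$ lies in $M\setminus C$, where nothing has changed. Suppose that both contain $C$. Working locally over $M$, let $v,u,w$ define $C,P,R$. By \eqref{eq.clean}, $(u,w)$ defines $P\cap R$. By Lemma~\ref{lem.lift}, $(u',w')=(u,w)/|v|$ defines $(P\cap R)'$. Hence $P'\cap R'=(P\cap R)'$, and this intersection is clean by \eqref{eq.clean}.
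\end{proof}

Following \cite{AMN}, an order $(P_0=\emptyset,P_1,\dots,P_k)$ on $\maS$ is \emph{admissible} if $k=0$, or if $P_1$ is a minimal nonempty member and the induced order on $\maS'$ is admissible. In the induced order, only the first occurrence of each lift is kept. Keeping the repetitions has no effect on the blow-up, since a repeated entry lifts to $\emptyset$ once its first occurrence has been blown up. By Proposition~\ref{prop.clean}, an admissible order therefore makes $(P_1,\dots,P_k)$ an ascending tuple. Its iterated blow-up is denoted $[M:\maS]$.

\begin{remark}
Every order that refines inclusion is admissible. Indeed, $P_j\cap P_l$ is then $P_j$ or an earlier member. Lifting commutes with intersections, and the earlier members have empty lifts when the turn of $P_j$ comes. At that stage, the lift of $P_j$ is thus empty or minimal.
\end{remark}

\subsection{Comparison with the graph blow-up}
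The \emph{graph blow-up} $\{M:\maS\}$ is the closure of the diagonal copy of $M^\circ$ in $\prod_{j=0}^k[M:P_j]$.

\begin{theorem}\label{thm.A}
Let $\maS=(P_0=\emptyset,P_1,\dots,P_k)$ be an admissibly ordered clean semilattice in a manifold with corners $M$.
\begin{enumerate}
\item[(i)] For each $j$, the identity of $M^\circ$ has a unique smooth extension $\phi_j:[M:\maS]\to[M:P_j]$. Each $\phi_j$ is proper, and $\maB:=(\phi_0,\dots,\phi_k)$ is an injective immersion.
\item[(ii)] The graph blow-up $\{M:\maS\}$ is a weak submanifold of $\prod_{j=0}^k[M:P_j]$, and $\maB$ is a diffeomorphism of $[M:\maS]$ onto it.
\end{enumerate}
\end{theorem}

\begin{proof}
Uniqueness holds because $M^\circ$ is dense, and $\phi_0=\beta$. Consequently (i) is local over $M$, and we may assume that each $P_j$ has a defining map $u_j$. Let $\iota_j:[M:P_j]\to M\times\SS_{V_j}$ be the embedding of Lemma~\ref{lem.graph}.

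By Theorem~\ref{thm.directions}, the map $(\beta,\hat u_j)$ is smooth on $[M:\maS]$. It sends $M^\circ$ into the graph of $\hat u_j$, so all its values lie in the closure of this graph, which is the image of $\iota_j$. By Lemma~\ref{lem.embedding},
\[
   \phi_j:=\iota_j^{-1}\circ(\beta,\hat u_j)
\]
is smooth. It is proper because the proper map $\beta$ factors through it. The embedding of Theorem~\ref{thm.directions} is $\maB$ followed by the smooth map
\[
   (x_0,x_1,\dots,x_k)\mapsto(x_0,\hat u_1(x_1),\dots,\hat u_k(x_k)).
\]
Hence $\maB$ is an injective immersion. This proves (i).

By (i), $\maB$ is a closed embedding. Its image is closed and contains the diagonal copy of $M^\circ$ as a dense subset, so it equals $\{M:\maS\}$. Lemma~\ref{lem.embedding} now gives (ii).
\end{proof}

\section{The Georgescu--Vasy space}\label{sec.GV}

We now apply Theorem~\ref{thm.directions} to the spheres at infinity of the collision planes.

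\subsection{Radial compactifications and quotients}
The \emph{radial compactification} of a euclidean space $Z$ is the hemisphere
\[
   \overline Z:=\{(t,z)\in\SS_{\RR\times Z}\mid t\ge0\},
\]
in which $z\in Z$ is identified with $(1,z)/|(1,z)|$. For a subspace $Y\subset X$, we identify $X/Y$ with $Y^\perp$, and $\SS_Y$ with $\{0\}\times\SS_Y\subset\oX$.

In orthonormal coordinates compatible with $Y$, the sphere $\SS_Y$ is obtained by setting some components of the unit vector $(t,x)$ equal to zero. It is therefore a closed p-submanifold of $\oX$, defined by
\[
   u_Y:\oX\to\RR\times X/Y,\qquad u_Y(t,x):=(t,\pi_Yx).
\]
At a point $x\in X$, the direction of $u_Y$ is $(1,\pi_Yx)/|(1,\pi_Yx)|$. In other words,
\begin{equation}\label{eq.key}
   \hat u_Y=\pi_Y\ :\ X\to\oXY .
\end{equation}

We have $\SS_{Y_1}\cap\SS_{Y_2}=\SS_{Y_1\cap Y_2}$, and the tangent space of $\SS_Y$ at $(0,x)$ is $\{0\}\times(Y\cap x^\perp)$. Hence $\SS_\maF:=\{\SS_Y\mid Y\in\maF\}$ is a clean semilattice, with $\SS_{\{0\}}=\emptyset$. We give it any admissible order, for instance one of nondecreasing dimension.

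\subsection{Comparison of the two compactifications}

\begin{theorem}\label{thm.B}
Let $\maF$ be a finite set of linear subspaces of $X$ that is stable under intersection and contains $\{0\}$.
\begin{enumerate}
\item[(i)] The space $\XGV$ is a weak submanifold of $\prod_{Y\in\maF}\oXY$, and $\delta_\maF$ extends to a diffeomorphism $\Xi:[\oX:\SS_\maF]\to\XGV$.
\item[(ii)] The identity of $X$ extends uniquely to a homeomorphism
\[
   [\oX:\SS_\maF]\ \simeq\ \Spec(\maE_\maF(X)).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Theorem~\ref{thm.directions},
\[
   \Xi:=\bigl(\beta,(\hat u_Y)_{Y\neq\{0\}}\bigr)\ :\ [\oX:\SS_\maF]\to\oX\times\prod_{\{0\}\neq Y\in\maF}\SS_{\RR\times X/Y}
\]
is a closed embedding. We regard $\oX$ as the factor belonging to $Y=\{0\}$. By \eqref{eq.key}, $\Xi$ restricts to $\delta_\maF$ on $X$. The set $X$ is dense in $\oX\setminus\bigcup_Y\SS_Y$, and hence in $[\oX:\SS_\maF]$. So the image of $\Xi$ is the closure $\XGV$ of $\delta_\maF(X)$, which lies in the product of the hemispheres. Lemma~\ref{lem.embedding} gives (i).

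(ii) Put $W:=[\oX:\SS_\maF]$. This space is compact because $\beta$ is proper. Restriction to the dense subset $X$ embeds $\maC(W)$ isometrically into the bounded functions on $X$. Let $\Xi_Y$ be the components of $\Xi$. The generators $f\circ\pi_Y$ of $\maE_\maF(X)$ are the restrictions of the functions $f\circ\Xi_Y$. The latter include the constants, are stable under conjugation, and separate the points of $W$, since $\Xi$ is injective. By the Stone--Weierstrass theorem they generate $\maC(W)$. Thus restriction is an isomorphism $\maC(W)\simeq\maE_\maF(X)$. By Gelfand duality, evaluation at points is a homeomorphism $W\to\Spec(\maE_\maF(X))$. It is the identity on $X$, and it is unique by density.
\end{proof}

Together, Theorems~\ref{thm.A} and~\ref{thm.B} give the full chain of identifications of \cite{AMN}:
\[
   [\oX:\SS_\maF]\ \simeq\ \{\oX:\SS_\maF\}\ \simeq\ \XGV\ \simeq\ \Spec(\maE_\maF(X)).
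\]
The first two are diffeomorphisms. In particular, Vasy's space does not depend on the admissible order.

\section{An application to the symmetries of the $N$-body problem}\label{sec.appl}

The smooth group actions on $\XGV$ found in \cite{AMN} follow directly from the embedding $\Xi$.

\begin{corollary}
Let a Lie group $G$ act smoothly on $X$ by affine maps $gx=A_gx+a_g$ whose linear parts permute $\maF$. Then the action extends to a smooth action on $[\oX:\SS_\maF]\simeq\XGV$.
\end{corollary}

\begin{proof}
Each $g$ induces an affine isomorphism $X/Y\to X/A_gY$. It extends to the hemispheres by normalizing the linear map $(t,\xi)\mapsto(t,A_g\xi+ta_g)$. As $\maF$ is finite, $A_gY$ is locally constant in $g$. Thus $G$ acts smoothly on $\prod_Y\oXY$. This action preserves $\delta_\maF(X)$, and hence $\XGV$. By Lemma~\ref{lem.embedding}, it pulls back under $\Xi$ to a smooth action.
\end{proof}

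This applies to the translations of $X$. For $X=\RR^{3N}$ with the usual collision planes, it also applies to the permutations of the particles and to the diagonal action of $\mathrm{GL}(3,\RR)$.

\end{document}
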